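\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\smat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\title[The typical size of the basis functions]{The typical size of the basis functions\\ of Fourier interpolation}
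\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_n$ be the basis functions of the Radchenko--Viazovska interpolation formula. Berghaus, Bondarenko, Radchenko, Seip, and Sun observed that the numbers $n^{1/4}f_n(x)$ have a nearly Gaussian histogram and asked whether they have a limiting distribution. We prove that they do, and that it is the point mass at $0$, although their mean square has a positive limit whenever $x$ is not an integer. The typical value is $O((\log\log n)^{-1/4})$, and the low moments obey the bound found by Harper in his proof of Helson's conjecture. The reason is that the mean square in arithmetic progressions is a mixture of Riesz products built from Hecke eigenvalues, whose Eisenstein part behaves like a critical multiplicative chaos. We also show that no normalization by a power of $\log n$ makes all moments bounded, and we disprove a conjecture of the same authors on large values.
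\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

With the normalization $\widehat f(\xi)=\int_\R f(x)e^{-2\pi i\xi x}dx$, the Fourier interpolation theorem of Radchenko and Viazovska \cite{RV} reads as follows.

\begin{theoremA}
There are real even Schwartz functions $a_n$ such that every even Schwartz function $f$ satisfies
\begin{equation}\label{eq:RV}
f(x)=\sum_{n\ge0}f(\sqrt n)\,a_n(x)+\sum_{n\ge0}\widehat f(\sqrt n)\,\widehat{a_n}(x).
\end{equation}
Both $a_n(x)$ and $\widehat{a_n}(x)$ are $O(1+n^2)$, uniformly in $x$.
\end{theoremA}

This paper is about the size of the weights with which the samples enter \eqref{eq:RV} at a given point. We fix a sign $\eps=\pm1$ and put
\[ f_n(x):=a_n(\sqrt x)+\eps\,\widehat{a_n}(\sqrt x),\qquad x\ge0. \]
All our results hold for both signs.

Bondarenko, Radchenko, and Seip \cite{BRS} reduced the bound in Theorem A to $n^{1/4+o(1)}$. Berghaus, Bondarenko, Radchenko, Seip, and Sun \cite{B} studied the case $\eps=1$ in detail. They described $f_n(x)$ accurately for $x\ge n/8$ and showed that $\sum_{n\le N}\int_0^\infty f_n^2\ll N\log^2N$. For fixed $x$, their computations indicate that $f_n(x)$ is of size about $n^{-1/4}$, and their histogram of $n^{1/4}f_n(0.63)$ looks Gaussian. They asked \cite[\S8.2]{B} whether $n^{1/4}f_n(x)$ has a statistical distribution with finite moments, possibly after multiplication by a power of $\log n$.

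Our first theorem confirms that $n^{-1/4}$ is the exact order in mean square.

\begin{theorem}[The mean square]\label{thm:mean}
For every $x\ge0$, the limit
\[ V(x):=\lim_{N\to\infty}\frac1N\sum_{n\le N}|n^{1/4}f_n(x)|^2 \]
exists and is finite. It is positive if $x$ is not an integer.
\end{theorem}

Our main theorem says that almost all of this mean square comes from a sparse set of indices, which is the same for all $x$.

\begin{theorem}[Concentration on a sparse set]\label{thm:main}
For all $N\ge16$ and $a\ge1$ there is a set $E\subset[1,N]$ of $O(e^{-a}N)$ integers, independent of $x$ and $\eps$, such that
\[ \frac1N\sum_{n\le N,\ n\notin E}|n^{1/4}f_n(x)|^2\ll_{x_0}\frac{a}{\sqrt{\log\log N}},\qquad 0\le x\le x_0. \]
\end{theorem}

The set $E$ is defined explicitly in terms of the Legendre symbols $\leg np$.

\begin{corollary}[Low moments]\label{cor:low}
Uniformly for $0\le s\le1$, $0\le x\le x_0$, and $N\ge16$,
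\begin{equation}\label{eq:low}
\frac1N\sum_{1\le n\le N}|n^{1/4}f_n(x)|^{2s}\ll_{x_0}\Big(1+(1-s)\sqrt{\log\log N}\Big)^{-s}.
\end{equation}
In particular, $n^{1/4}f_n(x)$ has a limiting distribution, namely the point mass at $0$.
\end{corollary}

Taking $s=1/2$, we see that the weights in \eqref{eq:RV} satisfy
\[ \sum_{n\le N}\big(|a_n(x)|+|\widehat{a_n}(x)|\big)\ll\frac{N^{3/4}}{(\log\log N)^{1/4}} \]
locally uniformly in $x$. Computation cannot be expected to reveal this saving, since $(\log\log N)^{1/4}<1.25$ in the range $N\le50000$ considered in \cite{B}.

The exceptional values exceed the mean square size by more than any power of $\log n$. The same holds for the exponential sum
\[ \Psi(t):=\sum_{n\ge1}\frac2{\sqrt n}\cos\Big(\pi\Big(\frac{3n-1}4-\frac tn\Big)\Big), \]
which was shown in \cite{B} to govern $f_n(x)$ for $n/8\le x\le n-\sqrt n$ when $\eps=1$.

\begin{theorem}[Large values]\label{thm:large}
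Let $x>0$ be a noninteger. There is $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] $n^{1/4}|f_n(x)|\ge\exp(c\sqrt{\log n}/\log\log n)$ for infinitely many $n$.
\item[(ii)] For every integer $k\ge3$ and every $B<k(k-2)$,
\[ \limsup_{N\to\infty}\frac1{N(\log N)^B}\sum_{n\le N}|n^{1/4}f_n(x)|^{2k}=\infty. \]
\item[(iii)] $\Psi(t)\ge\exp(c\sqrt{\log t}/\log\log t)$ for arbitrarily large $t$.
\end{itemize}
\end{theorem}

Item (iii) disproves \cite[Conj.~8.3]{B}, which predicts that $\Psi(t)$ is bounded by a power of $\log t$. For the sequences $n^{1/4}(\log n)^\alpha f_n(x)$ with $x$ a noninteger, we get the following answer to the question of \cite{B}. If $\alpha\le0$, the limiting distribution is degenerate. If $\alpha>0$, the second empirical moment tends to infinity. For no real $\alpha$ are all empirical moments bounded. We expect \eqref{eq:low} to be sharp, but we do not prove a matching lower bound; see Section~\ref{sec:open}.

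The right-hand side of \eqref{eq:low} is the order of magnitude that Harper \cite{H1} found for normalized sums of random multiplicative functions in his proof of Helson's conjecture. He then obtained the corresponding upper bound for Dirichlet characters \cite{H2}. Hamdan, Leung, and Wong \cite{HLW} and Xu and Zheng \cite{XZ} did so for sums of Hecke eigenvalues in families of cusp forms. Those works concern sums of multiplicative functions. The sequence $f_n(x)$ is not of that kind, and its generating function is not even modular.

We find the multiplicative structure by extending the generating function to a discontinuous automorphic function on the metaplectic group. This leads to a formula for the mean square in an arithmetic progression (Theorem~\ref{thm:AP}), as an integral of products $\prod_p(1+\beta_p\leg np)$ over the automorphic spectrum. For a cusp form such a product is usually very small. This reflects the typical smallness of central values of quadratic twists, found by Radziwi\l\l\ and Soundararajan \cite{RS}; see \cite{LR} for the link with coefficients of half-integral weight forms. The Eisenstein series give an integral of Euler products along the critical line, which is the source of the factor $\sqrt{\log\log N}$. Two ideas in Section~\ref{sec:typical} are Harper's: imposing a barrier on prime sums \cite{H1}, and transferring conditions on a few prime sums by polynomial approximation \cite{H2}.

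\subsection*{Outline of the paper}
Section~\ref{sec:def} fixes notation and recalls the spectral theory that we use. We construct the automorphic extension in Section~\ref{sec:ext}. In Section~\ref{sec:AP} we compute the mean square in arithmetic progressions and prove Theorem~\ref{thm:mean}. Theorem~\ref{thm:main} and Corollary~\ref{cor:low} are proved in Section~\ref{sec:typical}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}. Section~\ref{sec:open} discusses what remains open.

\section{Definitions}\label{sec:def}

Throughout, $0\le x\le x_0$, and constants in estimates involving $x$ may depend on $x_0$. We write $\ee(t)=e^{2\pi it}$ and $y=\im\tau$ for $\tau$ in the upper half-plane $\HH$. The letter $p$ denotes an odd prime, and $q$ an odd squarefree positive integer.

\subsection{The generating function}
Let $S=\smat0{-1}10$ and $T=\smat1101$. The theta group $\Gamma_\theta=\langle S,T^2\rangle$ contains $\Gamma(2)$ with index $2$. With $\theta(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau}$, it acts on functions on $\HH$ by
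\[ (h|\gamma)(\tau):=(-\eps)^c\,\frac{\theta(\tau)}{\theta(\gamma\tau)}\,h(\gamma\tau),\qquad \gamma=\smat abcd. \]
The quantity $\|h\|_\tau:=y^{1/4}|h(\tau)|$ satisfies $\|h|\gamma\|_\tau=\|h\|_{\gamma\tau}$. Put
\[ F(\tau):=\sum_{n\ge0}f_n(x)e^{\pi in\tau},\qquad e_x(\tau):=e^{\pi ix\tau}. \]
Then $F(\tau)\ll1+y^{-3}$ by Theorem A. Applying \eqref{eq:RV} to $g+\eps\widehat g$ with $g(t)=e^{\pi i\tau t^2}$ gives
\begin{equation}\label{eq:feq}
F|T^2=F,\qquad F-F|S=e_x-e_x|S.
\end{equation}

\subsection{Automorphic functions on the metaplectic group}
Let $G=\SL_2(\R)$. Its metaplectic cover $\widetilde G$ consists of the pairs $(g,j)$ with $g=\smat abcd$ and $j$ a holomorphic square root of $cz+d$ on $\HH$. A function $\varphi(\tau,\xi)$ on $\HH\times\mathbb P^1(\R)$ lifts to $\widetilde G$ by
\[ \widetilde\varphi(g,j):=j(i)^{-1}\varphi(gi,g\infty), \]
so that $|\widetilde\varphi|=y^{1/4}|\varphi|$. We usually suppress $j$. We set $(\varphi|\gamma)(\cdot,\xi):=\varphi(\cdot,\gamma\xi)|\gamma$.

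We denote by $m$ the invariant probability measure on $\Gamma\backslash G$, where $\Gamma$ is any finite index subgroup of $\SL_2(\Z)$ that fixes the integrand. For functions invariant under a finite index subgroup of $\Gamma(2)$, put
\[ \langle\varphi,\psi\rangle:=\int\widetilde\varphi\,\overline{\widetilde\psi}\,dm. \]
Let $\cL$ be the Hilbert space of $\Gamma(2)$-invariant functions of finite norm, and let $\Pi$ be the orthogonal projection onto $\cL$, given by averaging over cosets. The group $\widetilde G$ acts unitarily on $\cL$ by right translation. After the substitution $\tau=2z$, the space $\cL$ is the sum of the usual $L^2$ spaces of weights $\frac12+2\ell$, $\ell\in\Z$, for $\Gamma_0(4)$ with the theta multiplier.

\subsection{Hecke operators and their spectrum}
Put $R_r\varphi(\tau,\xi):=\varphi(\tau+2r,\xi+2r)$. Let $\epsilon_d$ be $1$ or $i$ according as $d\equiv1$ or $3\pmod4$. We normalize Shimura's Hecke operator $T(p^2)$ on $\cL$ as
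\begin{equation}\label{eq:hecke}
B_p\varphi:=\frac1{\sqrt p\,(p+1)}\Big(\sum_{b\bmod p^2}\frac{\varphi\big(\frac{\tau+2b}{p^2},\frac{\xi+2b}{p^2}\big)}{\sqrt p}+\sum_{h=1}^{p-1}\overline{\epsilon_p}\leg hpR_{h/p}\varphi+\sqrt p\,\varphi(p^2\tau,p^2\xi)\Big).
\end{equation}
The $p^2+p$ terms in the parentheses come from a single double coset: each is a $\Gamma(2)$-translate of any other \cite[proof of Thm.~1.7]{Sh}. The $B_p$ are bounded and self-adjoint, and they commute with each other and with $\widetilde G$.

At a point of the joint spectrum of the $B_p$ and the Casimir operator, we write the eigenvalue of $B_p$ as
\[ \beta_p=\frac{\sqrt p}{p+1}\,\lambda_p, \]
and we let $\cc$ be $2$ plus the absolute value of the Casimir eigenvalue. The next statement collects the spectral decomposition in half-integral weight and the Shimura correspondence. See \cite{Sh,Ni} for holomorphic forms, \cite{Sa,KM} for Maass forms, and \cite{Wa} for the general correspondence.

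\begin{theoremB}
We have $\cL=\cL_\theta\oplus\cL_{\rm Eis}\oplus\cL_{\rm cusp}$, with the following description.
\begin{itemize}
\item[(a)] $\cL_\theta$ is the closed span of the right translates of $\theta(\tau)$. Here $\beta_p=1$ for all $p$.
\item[(b)] $\cL_{\rm Eis}$ is a direct integral of Eisenstein series at $s=(1+it)/2$, $t>0$. Here $\cc=2+(1+t^2)/4$ and $\lambda_p=2\cos(t\log p)$. We write $\beta_p=\beta_p(t)$.
\item[(c)] $\cL_{\rm cusp}$ is an orthogonal sum of irreducible joint eigenspaces, of which $O(H)$ have $\cc\le H$. On each, the $\lambda_p$ are, up to sign, the normalized Hecke eigenvalues of a holomorphic or Maass cuspidal newform of level $1$ or $2$ and analytic conductor $O(\cc)$.
\end{itemize}
\end{theoremB}

In all cases $|\beta_p|\le1$. We need one standard consequence of Rankin--Selberg theory.

\begin{lemma}\label{lem:RS}
In case {\rm(c)}, for $P$ larger than an absolute constant, we have
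\[ \sum_{p\le P}\beta_p^2\ll\log\log P+\log\cc. \]
If $\cc\le(\log\log P)^{60}$, this sum is at least $\frac12\log\log P$.
\end{lemma}

\begin{proof}
Let $D(s)=\sum_{n\text{ odd}}\lambda_n^2n^{-s}$, where $\lambda_n$ are the eigenvalues of the newform. The Kim--Sarnak bound $|\lambda_{p^k}|\le(k+1)p^{7k/64}$ \cite{KS} gives $\log D(s)=\sum_p\lambda_p^2p^{-s}+O(1)$ for $s>1$. It also gives $\sum_p|\beta_p^2-\lambda_p^2/p|\ll1$. The upper bound now follows from the convexity estimate $D(1+1/\log P)\ll\cc^{O(1)}\log P$.

The residue of $D$ at $1$ is $\gg\cc^{-1}$ by \cite{HL}. Hence a contour shift and the convexity estimate give, with some absolute $c>0$,
\[ \exp\Big(\sum_{p\le P}\beta_p^2\Big)\gg\sum_{n\le P,\ n\text{ odd}}\frac{\lambda_n^2}n\ge c\,\cc^{-1}\log P-\cc^{O(1)}. \qedhere \]
\end{proof}

\section{An automorphic extension of the generating function}\label{sec:ext}

We will construct $\bF\in\cL$ with $\bF(\tau,\infty)=F(\tau)$. The construction refines the estimates for the cocycle $F-F|\gamma$ in \cite{RV,BRS}. As in \cite[\S5.2]{B}, cancellation near the cusp $1$ is essential.

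\subsection{Estimates for the cocycle}
Consider the unimodular lattice $\Lambda_\tau=y^{-1/2}(\Z\tau+\Z)$, and let $Y(\tau)^{-1/2}$ be the length of its shortest nonzero vector. We also view $Y$ as a function on $G$, through $\tau=gi$. We have $Y\ge\sqrt3/2$ and $m(Y>H)\ll1/H$.

A primitive vector $v=\pm y^{-1/2}(c\tau+d)$ corresponds to the cusp $r=-d/c$. More generally, $\xi\in\R$ corresponds to the direction of $\tau-\xi$. We say that $v$ and $r$ have \emph{type $1$} if $c$ and $d$ are both odd, and \emph{type $\infty$} otherwise. These are the two $\Gamma_\theta$-orbits of cusps. A basis of $\Lambda_\tau$ contains at most one vector of type $1$. For $r$ of type $\infty$, set
\[ F_v=F_r:=F|\gamma,\qquad\text{where }\gamma\in\Gamma_\theta,\ \gamma r=\infty. \]
This is well defined by periodicity, and $F_{\gamma r}|\gamma=F_r$ for all $\gamma\in\Gamma_\theta$. Hence the estimates below are unchanged when $\Gamma_\theta$ acts on $\tau$ and on the cusps simultaneously.

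\begin{lemma}\label{lem:step}
Let $u,v$ be a basis of $\Lambda_\tau$.
\begin{itemize}
\item[(i)] If both vectors have type $\infty$, then $\|F_u-F_v\|_\tau\le|u|^{-1/2}+|v|^{-1/2}$.
\item[(ii)] If $u$ has type $1$, then $\|F_{v+\ell u}-F_v\|_\tau\ll\max_{0\le j\le\ell}|v+ju|^{-1/2}$ for all $\ell\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we may assume that the cusps are $\infty$ and $0$. The claim then follows from \eqref{eq:feq} and $|e_x|\le1$.

In (ii) we may assume that $u$ corresponds to the cusp $1$. Write $\tau=1-1/w$ and $h^*(w)=(w/i)^{-1/2}h(1-1/w)$, so that $\|h\|_\tau=(\im w)^{1/4}|h^*(w)|$. The vectors that complete $u$ to a basis correspond to the cusps $r_j=1+1/j$, $j\in\Z$, and have lengths $|w+j|/\sqrt{\im w}$. The element $U=T^2S$ acts by $w\mapsto w-1$, and $F_{r_j}=F|U^{-j}$. Since $\theta^*(w+1)=\ee(\frac18)\theta^*(w)$, we have
\[ (h|U^{-1})^*(w)=\zeta h^*(w+1),\qquad \zeta:=-\eps\,\ee(-\tfrac18)\ne1. \]
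Therefore \eqref{eq:feq} gives
\[ (F_{r_j}-F_{r_{j-1}})^*(w)=\zeta^je_x^*(w+j)-\ee(-x)\,\zeta^{j-1}e_x^*(w+j-1). \]
It remains to show that $\sum_{j\in J}\zeta^je_x^*(w+j)\ll\varrho^{-1/2}$ for any finite interval $J$, where $\varrho=\min_{j\in J}|w+j|$. We have $|e_x^*(w)|\le|w|^{-1/2}$, which handles the boundedly many terms with $|w+j|\le2$. For $|w|\ge1$ the derivative of $e_x^*$ is $O(|w|^{-3/2})$. Partial summation bounds the other terms by $O(\varrho^{-1/2}+\sum|w+j|^{-3/2})=O(\varrho^{-1/2})$.
\end{proof}

Call a basis \emph{acute} if its vectors make an angle of at most $\pi/2$.

\begin{lemma}\label{lem:cone}
Let $u,u'$ be an acute basis of $\Lambda_\tau$. If $v,v'$ have type $\infty$ and lie in the closed cone spanned by $u,u'$, then
\[ \|F_v-F_{v'}\|_\tau\ll\min(|u|,|u'|)^{-1/2}. \]
\end{lemma}

\begin{proof}
Euclid's algorithm gives vectors $u_0,\dots,u_n=v$ with $\{u_0,u_1\}=\{u,u'\}$ and $u_{k+1}=u_{k-1}+\ell_ku_k$, $\ell_k\ge1$. Consecutive vectors form acute bases. Thus $|u_{k+1}|^2\ge|u_k|^2+|u_{k-1}|^2$, and the lengths grow geometrically.

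We pass along the terms of type $\infty$. For a step from $u_k$ to $u_{k+1}$ we use Lemma~\ref{lem:step}(i). A step from $u_{k-1}$ to $u_{k+1}$, with $u_k$ of type $1$, costs $O(|u_{k-1}|^{-1/2})$ by Lemma~\ref{lem:step}(ii). So $F_v$ is within the stated bound of $F_u$ or of $F_{u'}$, and the same is true of $F_{v'}$. If both $F_u$ and $F_{u'}$ occur, we compare them by Lemma~\ref{lem:step}(i).
\end{proof}

Every planar lattice has an acute basis $u,u'$ that realizes its successive minima. The three acute bases $(u,u')$, $(u',u'-u)$, $(u'-u,-u)$ and their negatives span cones that cover the plane. We call them the \emph{reduced cones}.

\begin{lemma}\label{lem:size}
We have $\|F_r\|_\tau\ll Y(\tau)^{1/4}$, uniformly in $\tau$ and in $r$ of type $\infty$.
\end{lemma}

\begin{proof}
Two of the vectors $u,u',u'-u$ have type $\infty$. They form a basis, and each reduced cone contains one of them up to sign. By the preceding lemmas, $\|F_r-F_{r'}\|_\tau\ll Y^{1/4}$ for all $r,r'$. It therefore suffices to bound $\|F\|_\tau$ when $y\ge\sqrt3/2$ or $\im w\ge\sqrt3/2$, as every point is equivalent to such a point.

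In the first region $F$ is bounded. In the second, Lemma~\ref{lem:step}(ii) shows that $F^*_{r_j}(w)=\zeta^jF^*(w+j)$ converges as $j\to+\infty$ to a holomorphic function $H(w)=F^*(w)+O(1)$. It satisfies $H(w)=\zeta H(w+1)$, so it has period $8$, and it has polynomial growth. Hence it is bounded by its maximum on the line $\im w=\sqrt3/2$. Thus $F^*\ll1$ and $\|F\|_\tau\ll(\im w)^{1/4}\le Y^{1/4}$.
\end{proof}

\subsection{The extension and its regularity}
Put $\bF(\tau,r):=F_r(\tau)$ for $r$ of type $\infty$. If $\xi$ is irrational, Euclid's algorithm gives acute bases of arbitrarily long vectors whose cones contain the direction of $\xi$ in their interior. By Lemma~\ref{lem:cone} we may therefore define
\[ \bF(\tau,\xi):=\lim_{r\to\xi}F_r(\tau). \]
At $\xi=1$ we take $\lim_{j\to+\infty}F_{r_j}$, and we extend this equivariantly to the cusps of type $1$. The function $\bF$ is measurable, holomorphic in $\tau$, and $\Gamma_\theta$-invariant. Lemma~\ref{lem:cone} remains valid for arbitrary directions inside the cone, and
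\begin{equation}\label{eq:size}
|\widetilde\bF|\ll Y^{1/4}.
\end{equation}
In particular, $\bF\in\cL$.

\begin{lemma}\label{lem:osc}
For small $\delta>0$ there is a function $\omega_\delta\ll Y^{1/4}$ on $\SL_2(\Z)\backslash G$ such that $\int\omega_\delta^2\,dm\ll\delta^{1/20}$ and
\[ |\widetilde\bF(gh)-\widetilde\bF(g)|\le\omega_\delta(g) \]
whenever $h\in\widetilde G$ is within distance $\delta$ of the identity.
\end{lemma}

\begin{proof}
Replacing $\tau=gi$ by $ghi$, with the boundary point held fixed, costs $O(\delta Y^{1/4})$. This follows from \eqref{eq:size} and Cauchy's estimate for $z\mapsto j(z)^{-1}\bF(gz,\xi)$ near $i$.

To move the boundary point, identify $\Lambda_\tau$ isometrically with the lattice $\Z^2g$ of row vectors $(v_1,v_2)$. Then $g\infty$ is the direction $v_1=0$, and $gh\infty$ is a direction with $|v_1/v_2|\ll\delta$. Let $\eta=\delta^{1/10}$ and
\[ \Lambda'=\{(\eta^{-3}v_1,\eta^3v_2):v\in\Z^2g\}. \]
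Let $\mathcal B$ be the set of $g$ for which $\Lambda'$ has a nonzero vector in the region
\[ \{|v|\le\eta\}\cup\{|v|\le2/\eta,\ \min(|v_1|,|v_2|)\le\eta^2\}. \]
By Siegel's mean value theorem, $m(\mathcal B)$ is at most the area of this region, which is $O(\eta)$.

Suppose that $g\notin\mathcal B$, and take the reduced cone of $\Lambda'$ that contains $(0,1)$. Its generators have length at most $2/\eta$, so all their coordinates have absolute value between $\eta^2$ and $2/\eta$. The corresponding vectors of $\Z^2g$ lie in the upper half-plane, on opposite sides of the vertical axis. They satisfy $|v|\ge1/\eta$ and $\eta^9/2\le|v_1/v_2|\le2\eta^3$. Thus they form an acute basis whose cone contains both directions in its interior, and Lemma~\ref{lem:cone} gives a change of $O(\eta^{1/2})$.

We may therefore take $\omega_\delta=CY^{1/4}(\eta^{1/2}+\mathbf 1_{\mathcal B})$. The integral bound follows from $\int_{\mathcal B}Y^{1/2}dm\ll m(\mathcal B)^{1/2}$.
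\end{proof}

\subsection{The spectral measure}
Let $\sigma=\sigma_x$ be the joint spectral measure of the vector $\bF$ for the $B_p$ and the Casimir operator. It is a positive measure of mass $\|\bF\|^2\ll1$ on the spectrum described in Theorem B.

\begin{lemma}\label{lem:sigma}
We have $\sigma(\cc>H)\ll H^{-1/60}$. If $x$ is not an integer, then the Eisenstein part of $\sigma$ is not zero.
\end{lemma}

\begin{proof}
Convolve $\widetilde\bF$ on the right with a smooth probability density at scale $\delta$. By Lemma~\ref{lem:osc}, this changes $\bF$ by $O(\delta^{1/40})$ in norm. The Casimir operator applied to the convolution has norm $O(\delta^{-2})$. Hence $\sigma(\cc>H)^{1/2}\ll\delta^{1/40}+\delta^{-2}/H$, and we take $\delta=H^{-1/3}$.

The constant term $\frac12\int_{-1}^1\bF(\tau+s,\xi+s)\,ds$ is a holomorphic function $C(\tau-\xi)$ of $\tau-\xi\in\HH$. Constant terms vanish on $\cL_{\rm cusp}$. On $\cL_\theta$ they are invariant under the dilations $(\tau,\xi)\mapsto(\lambda\tau,\lambda\xi)$, $\lambda>0$, because this holds for $\theta$ and is preserved by right translations and limits. So if the Eisenstein part vanished, $C$ would be dilation invariant and hence constant.

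Let $\tau$ lie in a compact set and let $\ell\to\infty$ through the integers. We apply Lemma~\ref{lem:cone} to the bases given by the cusps $2\ell$ and $2\ell\pm1$, and then \eqref{eq:feq}. For $|\xi-2\ell|<1$ this gives
\[ \bF(\tau,\xi)=(F|ST^{-2\ell})(\tau)+O(\ell^{-1/2})=F(\tau)-e_x(\tau-2\ell)+O(\ell^{-1/2}). \]
Consequently
\[ C(\tau-2\ell)=f_0(x)-\frac{\sin\pi x}{\pi x}\,e^{\pi ix(\tau-2\ell)}+O(\ell^{-1/2}). \]
Comparing $\tau=i$ with $\tau=2i$, we see that $C$ is not constant when $\sin\pi x\ne0$.
\end{proof}

\section{The mean square in arithmetic progressions}\label{sec:AP}

The following formula is our only source of information about $f_n(x)$ in the rest of the paper.

\begin{theorem}\label{thm:AP}
There is an absolute constant $C$ such that, for all $N\ge1$, all odd squarefree $q$, and all $b$,
\[ \frac1{\sqrt N}\sum_{n\equiv b\,(q)}f_n(x)^2e^{-2\pi n/N}=\frac1q\int\prod_{p\mid q}\Big(1+\beta_p\leg bp\Big)\,d\sigma+O(q^CN^{-1/640}). \]
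\end{theorem}

It follows from Lemmas~\ref{lem:riesz} and~\ref{lem:horo} below, with $y=1/N$, by Fourier inversion modulo $q$.

\subsection{Rational translations and Riesz products}
Let $\Gamma_q$ consist of the matrices $\smat abcd\in\Gamma(2)$ with $2q^2\mid c$ and $a\equiv d\equiv\pm1\pmod q$. If $\varphi\in\cL$, then $R_{h/q}\varphi$ is $\Gamma_q$-invariant. Indeed, write $c=2q^2c'$. Conjugation by the translation gives a matrix in $\Gamma(2)$ with bottom row $(c,d-4hqc')$, and the theta multiplier $\epsilon_d^{-1}\leg{2c}d=\epsilon_d^{-1}\leg{c'}d$ is unchanged. The operators $R_{h/q}$ preserve our inner product, since conjugate groups have the same covolume.

\begin{lemma}\label{lem:riesz}
For $\varphi\in\cL$ and $h\in\Z$,
\[ \Pi R_{h/q}\varphi=\frac1q\sum_{n\bmod q}\ee(hn/q)\prod_{p\mid q}\Big(1+\leg npB_p\Big)\varphi. \]
\end{lemma}

\begin{proof}
Let $q=p$. The case $p\mid h$ is trivial. The $p^2+p$ terms in \eqref{eq:hecke} have the same projection, which must be $p^{-1/2}B_p\varphi$. So for $p\nmid h$ we have $\Pi R_{h/p}\varphi=\epsilon_p\leg hpp^{-1/2}B_p\varphi$. This is the claim, by the evaluation of the quadratic Gauss sum.

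Now let $q=q_1q_2$ and $h/q=h_1/q_1+h_2/q_2$. We have $\Gamma_{q_1}\Gamma_{q_2}=\Gamma(2)$, since $\Gamma_{q_i}\supset\Gamma(2q_i^2)$. If $\varphi_i$ is $\Gamma_{q_i}$-invariant, it follows that $\langle\varphi_1|\gamma,\varphi_2\rangle$ is independent of $\gamma\in\Gamma(2)$. Hence $\langle\varphi_1,\varphi_2\rangle=\langle\Pi\varphi_1,\varphi_2\rangle$. Taking $\varphi_1=R_{h_1/q_1}\varphi$ and $\varphi_2=R_{-h_2/q_2}\psi$ with $\psi\in\cL$, we obtain
\[ \Pi R_{h/q}\varphi=\Pi R_{h_2/q_2}\Pi R_{h_1/q_1}\varphi. \]
The lemma follows by induction and the Chinese remainder theorem.
\end{proof}

\subsection{Averages over long horocycles}
Since $\bF$ is neither smooth nor bounded, and we need uniformity in $q$, we prove the required equidistribution directly. We use the thickening argument of Margulis.

\begin{lemma}\label{lem:horo}
For $0<y\le1$,
\[ \sqrt y\sum_{n\ge0}f_n(x)^2\,\ee(hn/q)\,e^{-2\pi ny}=\langle R_{h/q}\bF,\bF\rangle+O(q^{O(1)}y^{1/640}). \]
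\end{lemma}

\begin{proof}
We may assume that $y$ is small. Let $W=\widetilde{R_{h/q}\bF}\cdot\overline{\widetilde\bF}$, a function on $\Gamma_q\backslash G$, and let $g_t=y^{-1/2}\smat yt01$. Since $\bF(\tau,\infty)=F(\tau)$, the left-hand side is $\frac12\int_{-1}^1W(g_t)\,dt$. The main term is $\int W\,dm$.

We have $Y(\tau+2h/q)\le q^2Y(\tau)$, so $W\ll(qY)^{1/2}$. Put $\delta=y^{1/16}$. By Lemma~\ref{lem:osc} and the Cauchy--Schwarz inequality, the change of $W$ under right translations of size $O(\delta)$ has a majorant $\omega'$ with
\[ \omega'\ll(qY)^{1/2},\qquad\int\omega'\,dm\ll\delta^{1/40}. \]

Choose $t$ uniformly in $[-1,1]$ and $(s_1,s_2)$ uniformly in $Q=[0,\delta]\times[1,1+\delta]$. Let $\rho\,dm$ be the law of $g_t\smat{1/s_2}0{s_1}{s_2}$ in $\Gamma_q\backslash G$. The horocycle average differs from $\int W\rho\,dm$ by at most $\int\omega'\rho\,dm$. Thus the total error is
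\begin{equation}\label{eq:err}
\ll\delta^{1/40}+q^{1/2}\int Y^{1/2}|\rho-1|\,dm.
\end{equation}

Haar measure is proportional to $dt\,ds_1ds_2$. Hence $\rho(g)$ is proportional to the number $\mathcal N(g)$ of bottom rows $(c,d)$ of $\Gamma_q$ with $(c,d)g\in y^{-1/2}Q$. These rows are the coprime pairs with $2q^2\mid c$ and $d\equiv\pm1\pmod{2q}$. We remove the coprimality by M\"obius inversion. Only divisors $e\ll D:=(Y/y)^{1/2}$ with $(e,2q)=1$ contribute. For each such $e$ and each residue class, the lattice point count equals area over covolume with an error $O(1+D/e)$. Therefore
\[ \mathcal N(g)=A+O\big(q^{O(1)}D\log(2+D)\big)=A+O\big(q^{O(1)}(Y/y)^{3/4}\big), \]
where $A\gg q^{-O(1)}\delta^2/y$ is independent of $g$. As $Y^{3/4}$ is integrable, we get $\int|\rho-1|\,dm\ll q^{O(1)}y^{1/8}$.

Let $H\ge1$. If $Y(t+iy)>H$, then $ct$ is within $(y/H)^{1/2}$ of an integer for some $1\le c\le(yH)^{-1/2}$. Such $t\in[-1,1]$ form a set of measure $O(1/H)$. It follows that $\int_{Y>H}Y^{1/2}(1+\rho)\,dm\ll H^{-1/2}$. Splitting at $H=y^{-1/8}$, we find that the integral in \eqref{eq:err} is $O(q^{O(1)}y^{1/16})$.
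\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The case $q=1$ of Theorem~\ref{thm:AP} and Karamata's Tauberian theorem give $\sum_{n\le N}f_n(x)^2=(2\sqrt2\,\|\bF\|^2+o(1))\sqrt N$. By partial summation, $V(x)=\sqrt2\,\|\bF\|^2$. This is positive for nonintegers $x$ by Lemma~\ref{lem:sigma}.
\end{proof}

\section{The typical size}\label{sec:typical}

We may assume in Theorem~\ref{thm:main} that $N$ is large and that $a\le\sqrt L$, where
\[ L:=\lfloor\tfrac1{20}\log\log N\rfloor. \]
Otherwise we take $E=\varnothing$ and use Theorem~\ref{thm:AP} with $q=1$. Put $P_k=\exp(e^k)$ and $P=P_L$. Let $\Omega$ be the set of vectors $\chi=(\chi_p)_{p\le P}$ with entries in $\{-1,0,1\}$, and let $\chi(n)=(\leg np)_{p\le P}$.

For a sequence $\beta$ in $[-1,1]$, let $\PP_\beta$ be the product measure on $\Omega$ with
\[ \PP_\beta(\chi_p=0)=\frac1p,\qquad\PP_\beta(\chi_p=\pm1)=\frac{p-1}{2p}(1\pm\beta_p). \]
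We write $\PP$ when $\beta=0$. If $|\psi|\le1$ and $\psi$ depends only on the coordinates $p\mid q$, then Theorem~\ref{thm:AP} gives
\begin{equation}\label{eq:model}
\frac1{\sqrt N}\sum_{n\ge1}f_n(x)^2e^{-2\pi n/N}\psi(\chi(n))=\int\E_\beta\psi\,d\sigma+O(q^{C+1}N^{-1/640}).
\end{equation}
For a real linear form $X=\sum c_p\chi_p$, put $\|X\|^2=\sum c_p^2$. Its mean is $\E_\beta X=\sum c_p\beta_p(1-1/p)$, and Hoeffding's lemma gives
\begin{equation}\label{eq:hoeff}
\E_\beta\exp(X-\E_\beta X)\le\exp(\|X\|^2/2).
\end{equation}
We will find a subset of $\Omega$ that is likely under $\PP$ and unlikely under $\PP_\beta$ for most $\beta$, and then transfer this information to the integers.

\subsection{A ballot estimate}

\begin{lemma}\label{lem:ballot}
Let $d_k$ and $\eta_k$, $1\le k\le L$, be random variables adapted to a filtration, with each $d_k$ centered and independent of the past. Put $S_k=d_1+\dots+d_k$. Suppose that $b\ge1$ and that for all $k$,
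\[ \E e^{|d_k|}+\E e^{|\eta_k|}\le C_0,\qquad\E S_k^2\ge k-b. \]
Then the probability that $S_k\le b+3\log k+\eta_k$ for all $k\le L$ is $O_{C_0}(b/\sqrt L)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the first index at which the inequality fails, or $L$ if there is none. With $\eta_0=0$ we have
\[ S_\kappa\le b+3\log\kappa+|\eta_{\kappa-1}|+|d_\kappa|\le b+7\log\kappa+Z, \]
where $Z=\sum_k\big((|\eta_{k-1}|-2\log k)^++(|d_k|-2\log k)^+\big)$ has bounded mean. Since $\E S_\kappa=0$,
\[ K:=\E|S_\kappa|=2\E S_\kappa^+\ll b+\E\log\kappa. \]
Burkholder's weak type inequality for the square function \cite{Bu} says that $\sum_{k\le\kappa}d_k^2>u^2$ has probability at most $3K/u$. For $2b\le\ell\le L$, Chebyshev's inequality shows that $\sum_{k\le\ell}d_k^2\le\ell/4$ has probability $O(1/\ell)$. Hence
\[ \operatorname{Prob}(\kappa\ge\ell)\ll(K+b)/\sqrt\ell, \]
and this is trivial for the other values of $\ell$. It follows that $\E\log\kappa\le2\log(K+b)+O(1)$. Thus $K\ll b+\log(K+b)$, so $K\ll b$. Now take $\ell=L$.
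\end{proof}

\subsection{The barrier}
For $t\ge0$ and $1\le k\le L$, put $X_{k,t}=\sum_{p\le P_k}\beta_p(t)\chi_p$. We have $\beta_p(t)^2=(2+2\cos(2t\log p))/p+O(p^{-2})$. Mertens' estimates therefore give
\begin{equation}\label{eq:var}
\|X_{k,t}\|^2=2k+2\log|\zeta(1+e^{-k}+2it)|+O(1),
\end{equation}
where $\zeta$ is now the Riemann zeta function. We will use the classical bounds
\begin{equation}\label{eq:zeta}
(2+t)^{-1}\ll|\zeta(1+e^{-k}+2it)|\ll(e^{-k}+t)^{-1}+\log(2+t).
\end{equation}
For a cuspidal point $\beta$ of the spectrum, put $X_\beta=\sum_{p\le P}\beta_p\chi_p$. For $j\in\{-1,0,1\}$, let $\cG_j\subset\Omega$ be defined by the inequalities
\begin{align}
X_{k,t}&\le2k+3\log k+3\log(2+t)+a+j,&&k\le L,\ \ t\in e^{-k}\Z\cap[0,L^{60}],\label{eq:G1}\\
X_\beta&\le\tfrac13\|X_\beta\|^2+j,&&\beta\text{ cuspidal},\ \ \cc\le L^{60}.\label{eq:G2}
\end{align}
These sets do not depend on $x$ or $\eps$. Let $\sigma'$ be $\sigma$ with the atom of $\cL_\theta$ removed.

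\begin{lemma}\label{lem:barrier}
We have $\PP(\cG_{-1})=1-O(e^{-a})$ and $\int\PP_\beta(\cG_1)\,d\sigma'\ll a/\sqrt L$.
\end{lemma}

\begin{proof}
By \eqref{eq:hoeff} and \eqref{eq:var}, a given inequality \eqref{eq:G1} fails with $\PP$-probability
\[ \ll e^{-a-k}k^{-3}(2+t)^{-3}|\zeta(1+e^{-k}+2it)|. \]
By \eqref{eq:zeta}, the sum over $t$ is $O(e^{-a}k^{-2})$, and so the sum over $k$ is $O(e^{-a})$. In \eqref{eq:G2} we have $\|X_\beta\|^2\ge L/2$ by Lemma~\ref{lem:RS}. Each of these $O(L^{60})$ inequalities thus fails with probability $O(e^{-L/36})$. As $a\le\sqrt L$, this proves the first assertion.

For the second, the part of the spectrum with $\cc>L^{60}$ contributes $O(1/L)$ by Lemma~\ref{lem:sigma}. If $\beta$ is cuspidal and $\cc\le L^{60}$, then $\E_\beta X_\beta\ge\frac23\|X_\beta\|^2$. Hence $\PP_\beta(\cG_1)\ll e^{-L/36}$ by \eqref{eq:G2} and \eqref{eq:hoeff}.

It remains to consider $\beta=\beta(t)$ with $t\le\cc\le L^{60}$. Put
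\[ t_k=e^{-k}\lfloor e^kt\rfloor,\qquad S_k=X_{k,t}-\E_\beta X_{k,t},\qquad\eta_k=X_{k,t}-X_{k,t_k}. \]
The increments of $S_k$ are independent. They have bounded exponential moments by \eqref{eq:hoeff}, because $\sum_{P_{k-1}<p\le P_k}1/p\ll1$. The coefficients of $\eta_k$ are $O(e^{-k}p^{-1/2}\log p)$ for $p\le P_k$. So $\|\eta_k\|$ and $\E_\beta\eta_k$ are bounded, and hence so is $\E_\beta e^{|\eta_k|}$.

The mean and the variance of $X_{k,t}$ under $\PP_\beta$ both equal $\|X_{k,t}\|^2+O(1)$. By \eqref{eq:var} and \eqref{eq:zeta}, they are at least $2k-2\log(2+t)-O(1)$. The mean therefore cancels the term $2k$ in \eqref{eq:G1}, and on $\cG_1$ we have
\[ S_k\le b+3\log k+\eta_k\quad(k\le L),\qquad b=a+5\log(2+t)+O(1). \]
Lemma~\ref{lem:ballot} gives $\PP_\beta(\cG_1)\ll(a+\log\cc)/\sqrt L$. Finally, $\int\log\cc\,d\sigma\ll1$ by Lemma~\ref{lem:sigma}.
\end{proof}

\subsection{Transfer to the integers}

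\begin{lemma}\label{lem:transfer}
Let $\mu$ and $\nu$ be positive measures on $\Omega$ of mass at most $C_0$. Suppose that
\begin{itemize}
\item[(a)] $\int|X|^jd\mu\le(C_0jL\|X\|^2)^{j/2}$ for all real linear forms $X$ and all $j\ge2$;
\item[(b)] $|\int\psi\,d\nu-\int\psi\,d\mu|\le C_0N^{-1/700}$ for all monomials $\psi$ in the $\chi_p$ of degree at most $e^{12L}$.
\end{itemize}
Then $\mu(\cG_{-1})-O(e^{-L})\le\nu(\cG_0)\le\mu(\cG_1)+O(e^{-L})$, with constants depending on $C_0$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large in terms of $C_0$. Write $\cG_j=\{X_i\le b_i+j\text{ for }i\le K\}$. Here $K\le e^{2L}$, $\|X_i\|\le L$, and $b_i\ll L$. Put $M=e^{2L}$ and $J=\lceil e^{5L}\rceil$. By Chebyshev's inequality, the set where $\max|X_i|>M$ has measure $O(KL^3/M^2)=O(e^{-L})$ under both $\mu$ and $\nu$.

Let $h_i$ be the Fej\'er mean of order $J$ of the $8M$-periodic indicator function of $[-2M,b_i+\frac12]$. Then $0\le h_i\le1$. Moreover, $h_i=1-O(M/J)$ on $[-M,b_i]$ and $h_i=O(M/J)$ on $[b_i+1,M]$. So when $\max|X_i|\le M$, the function $H=\prod_ih_i(X_i)$ satisfies
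\[ \mathbf 1_{\cG_0}-O(e^{-L})\le H\le\mathbf 1_{\cG_1}+O(e^{-L}). \]

Now $H$ is a combination of at most $(2J+1)^K\le\exp(e^{3L})$ functions $e^{iZ}$, with coefficients of modulus at most $1$. Each $Z$ is a real linear form with $\|Z\|\le KLJ/M\le2Le^{5L}$. Let $D$ be the largest even integer not exceeding $e^{12L}$. We have
\[ \Big|e^{iZ}-\sum_{j<D}\frac{(iZ)^j}{j!}\Big|\le\frac{Z^D}{D!},\qquad\int\frac{Z^D}{D!}\,d\mu\le\Big(\frac{e^2C_0L\|Z\|^2}D\Big)^{D/2}\le e^{-D}. \]
For $j\le D$, the absolute values of the coefficients of $Z^j$ add up to at most $P^D\le\exp(e^{13L})=N^{o(1)}$. Thus (b) applies both to the Taylor polynomial and to the remainder, and gives
\[ \Big|\int H\,d\nu-\int H\,d\mu\Big|\ll\exp(e^{3L})\big(e^{-D}+N^{-1/800}\big)\ll e^{-L}. \]
This proves the upper bound. The lower bound follows on replacing each $b_i$ by $b_i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
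Let $w(\chi)$ be the proportion of the primes $p\le P$ with $\chi_p=-1$. This is an average of functions of a single coordinate. It vanishes $\PP_\beta$-almost surely when all $\beta_p=1$, so it will remove the contribution of $\cL_\theta$. Define
\[ E:=\{1\le n\le N:\ \chi(n)\notin\cG_0\ \text{ or }\ w(\chi(n))<\tfrac14\}. \]

First apply Lemma~\ref{lem:transfer} with $\mu=\PP$ and with $\nu$ the law of $\chi(n)$ for $n$ uniform in $[1,N]$. Condition (a) follows from \eqref{eq:hoeff}. Condition (b) holds because the monomials in question have period $N^{o(1)}$ in $n$. Lemma~\ref{lem:barrier} then gives $\nu(\cG_0)=1-O(e^{-a})$. Under $\nu$, the function $w$ has mean $\frac12+o(1)$ and variance $O(\log P/P)$. Hence $|E|\ll e^{-a}N$.

Next take
\[ \nu=\frac1{\sqrt N}\sum_{n\ge1}f_n(x)^2e^{-2\pi n/N}w(\chi(n))\,\delta_{\chi(n)},\qquad\mu=w\int\PP_\beta\,d\sigma\le\int\PP_\beta\,d\sigma'. \]
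Condition (b) follows from \eqref{eq:model} with $q=N^{o(1)}$. On the Eisenstein and cuspidal spectrum we have $\sum_{p\le P}\beta_p^2\ll L+\log\cc$, by Theorem B and Lemma~\ref{lem:RS}. So \eqref{eq:hoeff} and the Cauchy--Schwarz inequality give
\[ (\E_\beta|X|^j)^{2/j}\ll(j+L+\log\cc)\|X\|^2. \]
By Lemma~\ref{lem:sigma}, $\int(\log\cc)^{j/2}d\sigma\le O(j)^{j/2}$. This verifies (a).

Lemmas~\ref{lem:transfer} and~\ref{lem:barrier} now yield
\[ \frac1N\sum_{n\le N,\ n\notin E}|n^{1/4}f_n(x)|^2\le4e^{2\pi}\nu(\cG_0)\ll\mu(\cG_1)+e^{-L}\ll\frac a{\sqrt L}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
The moment is $O(1)$ by H\"older's inequality and Theorem~\ref{thm:AP}. For $s<1$ and $j\ge0$, let $E_j$ be the set given by Theorem~\ref{thm:main} for $a=2^j/(1-s)$, and let $E_{-1}=[1,N]$. Since $E_j$ is empty for large $j$, every $n\le N$ lies in some $E_{j-1}\setminus E_j$. By H\"older's inequality, that set contributes
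\[ \ll\Big(\frac{|E_{j-1}|}N\Big)^{1-s}\Big(\frac{2^j}{(1-s)\sqrt{\log\log N}}\Big)^s\ll2^je^{-2^{j-1}}\big((1-s)\sqrt{\log\log N}\big)^{-s}. \]
Summing over $j$ gives \eqref{eq:low}.
\end{proof}

\section{Large values}\label{sec:large}

We now prove Theorem~\ref{thm:large}, allowing constants to depend on $x$ and $k$. By Lemma~\ref{lem:sigma}, some compact interval $I\subset(0,\infty)$ of Eisenstein parameters has $\sigma(I)>0$. For every small $\eta$ there is then a subinterval $I_\eta$ of length $\eta$ with $\sigma(I_\eta)\gg\eta$. Put
\[ A_n=n^{1/4}f_n(x),\qquad w_n=(nN)^{-1/2}e^{-2\pi n/N}. \]
The left-hand side of \eqref{eq:model} is $\sum w_nA_n^2\psi(\chi(n))$. Since $w_n$ is decreasing, we also have
\begin{equation}\label{eq:w}
\sum_{n\ge1,\ n\equiv b\,(q)}w_n=\frac1{q\sqrt2}+O(N^{-1/2}).
\end{equation}

\subsection{Extreme values at a fixed point}
Let $P=c_1\log N$ and $q=\prod_{p\le P}p$, with $c_1>0$ so small that the error in Theorem~\ref{thm:AP} is $O(1/q)$. Pick $t_0\in I_{1/P}$, and choose $b$ with $\leg bp\beta_p(t_0)=|\beta_p(t_0)|$ for all $p\le P$. The prime number theorem gives, uniformly on $I$,
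\[ \sum_{p\le P}2\cos^2(t_0\log p)=\frac P{\log P}\Big(1+\operatorname{Re}\frac{P^{2it_0}}{1+2it_0}+o(1)\Big)\gg\frac P{\log P}. \]
Thus $\sum_{p\le P}|\beta_p(t_0)|\gg\sqrt P/\log P$. For $t\in I_{1/P}$ we have $\sum_{p\le P}|\beta_p(t)-\beta_p(t_0)|=o(1)$. The integrand in Theorem~\ref{thm:AP} is nonnegative, so restricting it to $I_{1/P}$ gives
\[ \sum_{n\equiv b\,(q)}w_nA_n^2\ge\frac1q\exp\Big(c_2\frac{\sqrt{\log N}}{\log\log N}\Big) \]
for some $c_2>0$ and all large $N$. The terms with $n>N^2$ are negligible. Comparison with \eqref{eq:w} proves (i).

\subsection{High moments}
Now let $L=\lfloor\log\log N-2\log\log\log N\rfloor$ and $P=\exp(e^L)$. Pick $t_0\in I_{e^{-L}}$ and put $X=X_{L,t_0}$. Since $P^{O(L)}=N^{o(1)}$, we may apply \eqref{eq:model} and \eqref{eq:w} to powers of $X$ of degree $O(L)$, with error $o(1)$.

By \eqref{eq:var}, $\|X\|^2=2L+O(1)$. For fixed real $s$ and $t\in I_{e^{-L}}$, expansion of each factor gives
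\[ \log\E_{\beta(t)}e^{sX}=(2s+s^2)L+O_s(1). \]
The G\"artner--Ellis theorem then shows that $\PP_{\beta(t)}(X>2kL)\ge e^{-(k-1)^2L+o(L)}$, uniformly in these $t$ and $t_0$. With $\ell=2kL$, we deduce from \eqref{eq:model} that
\[ \sum_nw_nA_n^2X(\chi(n))^{\ell(k-1)}\ge\ell^{\ell(k-1)}e^{-L-(k-1)^2L+o(L)}. \]
Khintchine's inequality gives $\E X^{2j}\le(2j-1)!!\,\|X\|^{2j}\ll(2j\|X\|^2/e)^j$ under $\PP$. Hence, by \eqref{eq:w},
\[ \sum_nw_nX(\chi(n))^{\ell k}\ll\ell^{\ell k}e^{-k^2L}. \]
H\"older's inequality now yields
\[ \Big(\sum_nw_nA_n^{2k}\Big)^{1/k}\ge e^{(k(k-1)-(k-1)^2-1+o(1))L}=(\log N)^{k-2+o(1)}. \]
If (ii) failed for some $0\le B<k(k-2)$, partial summation would give $\sum w_nA_n^{2k}\ll(\log N)^B$. This is a contradiction.

\subsection{Extreme values of \texorpdfstring{$\Psi$}{Psi}}
Let $Q=3\prod p$, the product being over $p\le P$ with $p\equiv1\pmod8$. We average $\Psi(t)$ over $t=2Q(j+j')$, $0\le j,j'<Q^8$. The partial sums of $\ee(3n/8)$ are bounded. By partial summation, the terms with $n>Q^6$ therefore contribute $O(1+tQ^{-9})=O(1)$.

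The average of $e^{-\pi it/n}$ is $1$ if $n\mid Q$ and is $O(n^2Q^{-16})$ otherwise. So the terms with $n\le Q^6$ and $n\nmid Q$ contribute $O(1/Q)$. Finally, $\cos(\pi(3n-1)/4)$ is $0$ for $n\equiv1$ and $1$ for $n\equiv3\pmod8$. The average is therefore
\[ \frac2{\sqrt3}\prod_{p\le P,\ p\equiv1\,(8)}(1+p^{-1/2})+O(1)\ge\exp\Big(c\frac{\sqrt P}{\log P}\Big). \]
Since $t\le4Q^9$ and $\log Q\asymp P$, this proves (iii).

\section{Open questions}\label{sec:open}

In the proof of Lemma~\ref{lem:barrier}, the main contribution comes from the Eisenstein spectrum, and by Lemma~\ref{lem:sigma} this part is present for every noninteger $x$. For $n$ coprime to $q$, its Riesz products are
\[ \prod_{p\mid q}\Big(1+\beta_p(t)\leg np\Big)=\prod_{p\mid q}\frac{|1+\leg npp^{-1/2-it}|^2}{1+1/p}. \]
These are the normalized Euler products for which the analogue of \eqref{eq:low} is known to be sharp \cite{H1}. We are led to the following replacement for the question of \cite{B}.

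\begin{conjecture}
If $x>0$ is not an integer, then $n^{1/4}(\log\log n)^{1/4}f_n(x)$ has a nondegenerate limiting distribution, with finite absolute moments of every positive order less than $2$ and with infinite variance.
\end{conjecture}

Corollary~\ref{cor:low} proves that the empirical distributions of this sequence are tight, and that every subsequential limit has finite moments of positive order less than $2$. We have not shown that such a limit is nondegenerate. For the same reason, we have not excluded that $n^{1/4}(\log n)^\alpha f_n(x)$ is tight for some $\alpha>0$, even though its mean square diverges. The natural route to a lower bound is a fourth moment analogue of Theorem~\ref{thm:AP}, which appears to be as hard as the twisted fourth moment of quadratic Dirichlet $L$-functions.

\end{document}
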